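\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}{Question}
\renewcommand{\qedsymbol}{\textbf{qed}}

\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\Abgen}{\Ab_{\mathrm{gen}}}
\newcommand{\Abirr}{\Ab_{\mathrm{irr}}}
\newcommand{\LG}{\mathbf G}
\newcommand{\Hol}{\mathbf H}
\newcommand{\Pf}{\mathcal P}
\newcommand{\hg}{\mathcal{HG}}
\newcommand{\ZG}{Z\backslash\LG}
\newcommand{\ZGb}{Z\backslash\Gb}
\newcommand{\ga}{\boldsymbol\alpha}
\newcommand{\Lieg}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

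\title{A Short Proof of Fleischhack's Theorem on the Gribov Problem
for Generalized Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Fleischhack's theorem on the generic stratum in the
space of generalized connections. This stratum is a principal fibre bundle and
is covered by trivializations of induced Haar measure $1$. It is trivial for
abelian structure groups, but not for non-abelian simply connected ones with
nontrivial center. Here the trivializations are obtained by running through a
sequence of independent tuples of holonomies and fixing the gauge with the
first tuple that falls close to a given orbit. The non-triviality follows from
one straight-line homotopy. This homotopy works for every non-abelian compact
connected Lie group, and so it also proves Fleischhack's conjecture.
\end{abstract}

{\small
\begin{center}
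\textbf{Keywords}\\[1ex]
Gribov Problem, Generalized Connections, Gauge Fixing,
Ashtekar--Lewandowski Measure\\[2ex]
\textbf{MSC 2020}\\[1ex]
81T13 (Primary) 53C05, 55R10, 58D19 (Secondary)
\end{center}}

\section{Introduction}

To turn a functional integral over gauge orbits into an integral over gauge
fields, one would like to pick one connection from each orbit in a continuous
way. Gribov \cite{Gribov} found that the Coulomb condition fails to do this in
non-abelian theories. Singer \cite{Singer} showed that the obstruction is
topological, so that over $S^4$ no other condition can succeed.

For Ashtekar's generalized connections the problem was studied by Fleischhack
\cite{F1}. His main theorem \cite[Theorem 10.1]{F1} makes four assertions about
the generic stratum. It has induced Haar measure $1$. It is a principal fibre
bundle covered by trivializations of measure $1$. It is globally trivial for
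abelian structure groups. It is not globally trivial for non-abelian, simply
connected structure groups with nontrivial center. He conjectured the last
assertion for all non-abelian groups and named $SO(N)$ and $E_8\times E_8$ as
open cases.

The proof in \cite{F1} is long. For the trivializations it uses a slice
theorem, the stratification of the powers of the structure group, a
triangulation of their generic orbit spaces, and a theory of weak hyphs and
fundamental systems. For the non-triviality it uses a construction of
distributional connections from \cite{F3}, codimension estimates for the
non-generic strata, and fundamental groups. We prove the whole theorem,
together with the conjecture, without these tools.

\subsection{Preliminaries}

The setting is that of \cite{F1}. Let $M$ be a connected $C^r$-manifold of
dimension at least $2$, where $1\le r\le\infty$ or $r=\omega$, and fix
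$m\in M$. Let $\LG$ be a compact connected Lie group with Lie algebra $\Lieg$
and center $Z$. The centralizer of a subset or tuple $S$ is written $Z(S)$.
The group $\LG$ acts on $\LG^k$ by $b\circ c:=(c^{-1}b_ic)_i$.

Let $\Pf$ be the groupoid of finite piecewise $C^r$ paths modulo
reparametrizations and retracings, and $\hg$ its group of loops at $m$. The
spaces $\Ab:=\operatorname{Hom}(\Pf,\LG)$ of generalized connections and
$\Gb:=\operatorname{Maps}(M,\LG)$ of gauge transforms are compact Hausdorff in
the topology of pointwise convergence. The group $\Gb$ acts continuously by
\[
 (h\circ g)(\gamma):=g_{\gamma(0)}^{-1}\,h(\gamma)\,g_{\gamma(1)} .
\]
The projection $\pi:\Ab\to\Ab/\Gb$ is open, and $\Ab/\Gb$ is Hausdorff.
We identify $\LG$ with the group of constant gauge transforms. Then $Z$ is the
group called $\mathbf B_Z$ in \cite{F1}. It is central in $\Gb$ and acts
trivially, so the compact group $\ZGb$ acts on $\Ab$.

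The holonomy group of $h$ is $\Hol_h:=h(\hg)$. The generic and the irreducible
connections form the invariant sets
\[
 \Abgen:=\{h\mid Z(\Hol_h)=Z\}\ \supseteq\ \Abirr:=\{h\mid \Hol_h=\LG\}.
\]
An invariant set $U\subseteq\Ab$ is \textbf{trivial} if there is a
homeomorphism
\[
 (\pi,F):U\longrightarrow\pi(U)\times\ZGb
 \qquad\text{with}\qquad F(h\circ g)=F(h)[g].
\]
As in \cite{F1}, $\Abgen$ is a \textbf{principal fibre bundle} with structure
group $\ZGb$ if each of its points has stabilizer $Z$. It is
\textbf{$\mu$-almost globally trivial} if it is covered by trivial open subsets,
each of $\mu$-measure $1$.

The induced Haar measure $\mu_0$ \cite{AL,F3} is the regular Borel probability
measure on $\Ab$ under which the parallel transports along the edges of any
finite graph are independent and Haar distributed. One family of graphs will
suffice. Take a chart onto $\R^{\dim M}$ centered at $m$. In its first
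coordinate plane let $T_j$, $j\ge1$, be the solid triangle with vertices
$(0,0)$, $(1,2j)$, $(1,2j+1)$, and let $\beta_j\in\hg$ run once around its
boundary. Different triangles meet only in $m$. Hence, under $\mu_0$,
\begin{equation}\label{eq:iid}
 h(\beta_1),\,h(\beta_2),\,\ldots\quad
 \text{are independent and Haar distributed.}
\end{equation}

Apart from elementary facts, we quote three textbook results.
\begin{itemize}
\item[(A)] $\LG$ is isomorphic to a closed subgroup of some $U(N)$
\cite[Chapter 0]{Bredon}. We regard it as such.
\item[(B)] If $O$ is a closed (i.e.\ compact and boundaryless) smooth
submanifold of a Euclidean space, there is an $\eps>0$ such that every point at
distance less than $\eps$ from $O$ has a unique nearest point in $O$, and the
nearest-point map is continuous \cite[Chapter 2, \S3]{GP}.
\item[(C)] A closed connected $n$-manifold has
$H_n(\,\cdot\,;\mathbb Z_2)=\mathbb Z_2$ \cite[Theorem 3.26]{Hatcher}. So it is
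contractible only if it is a point.
\end{itemize}

\subsection{Outline of the Paper}

The proof answers three questions.

\begin{Question}
What is needed to trivialize an invariant set?
\end{Question}
Only a continuous equivariant map to $\ZG$, which we call a frame. The gauge
freedom away from $m$ is removed by parallel transport from $m$. This is shown
in Section \ref{sec:frames} and settles the abelian case. The formula used
there is the one for the trivialization map in \cite[Section 7]{F1}.

\begin{Question}
Where does a frame on a set of measure $1$ come from?
\end{Question}
In \cite{F1} one tuple of loops is used, and a trivializing set in $\LG^k$ is
enlarged until it has full measure. The loops must then be independent and must
at the same time detect the genericity of a prescribed connection. In Section
\ref{sec:almost} we keep the trivializing set small and use infinitely many
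tuples instead. Almost surely one of them lands in the small set, and the first
one to do so fixes the gauge. The initial tuple takes care of the prescribed
connection and need not be independent of anything.

Two ingredients go back to \cite{F2}: lifting a neighbourhood of an orbit from
$\LG^k$ to $\Ab$ by finitely many holonomies, and using many independent loops
to prove $\mu_0(\Abgen)=1$. Making open sets disjoint after discarding null
boundaries is a standard device of measure theory.

\begin{Question}
Why is there no frame on all of $\Abgen$?
\end{Question}
In Section \ref{sec:non} we contract an orbit of the constant gauge transforms
inside $\Abirr$, by switching off one irreducible field while switching on a
second one elsewhere. A frame would turn this into a contraction of the closed
manifold $\ZG$.

Playing a contractible total space off against a non-contractible group is
Singer's idea \cite{Singer}, and the homotopy is the one behind Milnor's join
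construction \cite{Milnor}. Closely related results are known for character
varieties. Florentino, Lawton and Ramras \cite[Lemma 4.4]{FLR} observe that
conjugation orbits are null-homotopic in $\LG^k$. For complex reductive groups,
Gu\'erin, Lawton and Ramras \cite{GLR} use codimension bounds to show that the
inclusion of an orbit into the tuples with central stabilizer and closed orbit
vanishes on a range of homotopy groups. Our homotopy never leaves the generic
stratum, so no such bounds are needed.

\medskip
The theorem is assembled in Section \ref{sec:disc}. The bundle structure of the
non-generic strata is not part of it, but follows by the same means; see
Appendix \ref{app:strata}.

\section{Frames and Trivializations}\label{sec:frames}

\begin{Definition}
A \textbf{frame} on an invariant set $U\subseteq\Ab$ is a continuous map
$f:U\to\ZG$ with $f(h\circ g)=f(h)[g_m]$ for all $h\in U$ and $g\in\Gb$.
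\end{Definition}

For each $x\in M$ fix a path $\gamma_x$ from $m$ to $x$, with $\gamma_m$
trivial. The map $\tau:\Ab\to\Gb$, $\tau(h)_x:=h(\gamma_x)$, is continuous and
satisfies
\begin{equation}\label{eq:tau}
 \tau(h\circ g)=g_m^{-1}\,\tau(h)\,g .
\end{equation}

\begin{Proposition}\label{prop:frame}
An invariant set $U$ is trivial iff it carries a frame. In that case every
point of $U$ is generic and has stabilizer $Z$.
\end{Proposition}

\begin{proof}
If $(\pi,F)$ trivializes $U$, then evaluating $F$ at $m$ gives a frame.
Conversely, let $f$ be a frame and put
\[
 F(h):=f(h)\,[\tau(h)]\in\ZGb .
\]
This map is continuous, and $F(h\circ g)=F(h)[g]$ by \eqref{eq:tau}.
\begin{enumerate}
\item The continuous map $h\mapsto h\circ F(h)^{-1}$ is constant on orbits, so
it descends to a continuous section $s:\pi(U)\to U$. Then
$(y,\kappa)\mapsto s(y)\circ\kappa$ is a continuous inverse of $(\pi,F)$.
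\item If $h\circ g=h$, then $F(h)[g]=F(h)$, hence $g\in Z$.
\item The connection $h':=h\circ\tau(h)^{-1}\in U$ maps a path $\gamma$ from
$x$ to $y$ to $h(\gamma_x\gamma\gamma_y^{-1})\in\Hol_h$. So every constant
$c\in Z(\Hol_h)$ fixes $h'$, and $c\in Z$ by step 2. Thus $h$ is generic.
\qedhere
\end{enumerate}
\end{proof}

\begin{Corollary}\label{cor:abelian}
For abelian $\LG$, the space $\Ab=\Abgen$ is trivial.
\end{Corollary}

\begin{proof}
Here $\ZG$ is a point, so the constant map is a frame.
\end{proof}

\section{Almost Global Triviality of $\Abgen$}\label{sec:almost}

\subsection{Neighbourhoods of Orbits in $\LG^k$}

\begin{Lemma}\label{lem:finite}
Every nonempty $S\subseteq\LG$ contains a finite tuple $a$ with $Z(a)=Z(S)$.
\end{Lemma}

\begin{proof}
Choose from $S$ a basis of the linear space of matrices spanned by $S$.
A matrix that commutes with this basis commutes with $S$.
\end{proof}

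\begin{Lemma}\label{lem:tube}
Let $a\in\LG^k$. There are a continuous invariant function
$\rho:\LG^k\to[0,\infty)$ with $\rho(a)=0$, an $\eps>0$, and a continuous map
\[
 \psi:\{\rho<\eps\}\longrightarrow Z(a)\backslash\LG
 \qquad\text{with}\qquad \psi(b\circ c)=\psi(b)\,c .
\]
\end{Lemma}

\begin{proof}
$\LG$ acts isometrically on the Euclidean space
$(\mathbb C^{N\times N})^k\supseteq\LG^k$ with the Hilbert--Schmidt norm. The
orbit $a\circ\LG\cong Z(a)\backslash\LG$ is a closed submanifold. Let $\rho$ be
the distance to it and $\psi$ the nearest-point map given by (B). Since nearest
points are unique, $\psi$ is equivariant.
\end{proof}

\subsection{Construction of the Covering}

\begin{Proposition}\label{prop:first}
Let $a\in\LG^k$ with $Z(a)=Z$, and let $\ga$ be any $k$-tuple in $\hg$. There
is a trivial open set $U\subseteq\Ab$ with $\mu_0(U)=1$ that contains every $h$
with $h(\ga)=a$.
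\end{Proposition}

\begin{proof}
Take $\rho$, $\eps$ and $\psi$ from Lemma \ref{lem:tube}. Put $\ga_0:=\ga$ and
$\ga_n:=(\beta_{(n-1)k+1},\ldots,\beta_{nk})$ for $n\ge1$. We have
\begin{equation}\label{eq:loops}
 (h\circ g)(\ga_n)=h(\ga_n)\circ g_m ,
\end{equation}
so the continuous functions $\rho_n(h):=\rho(h(\ga_n))$ are gauge invariant.
\begin{enumerate}
\item \emph{Choice of $U$.} For each $n$, only countably many level sets of
$\rho_n$ have positive measure. So we can pick $\delta\in(0,\eps)$ with
$\mu_0\{\rho_n=\delta\}=0$ for all $n\geq 0$. The sets
\[
 U_n:=\{\rho_0>\delta,\ \ldots,\ \rho_{n-1}>\delta,\ \rho_n<\delta\},
 \qquad n\ge0,
\]
are open, invariant and pairwise disjoint. Let $U$ be their union. If
$h(\ga)=a$, then $h\in U_0=\{\rho_0<\delta\}$.

\item \emph{$U$ is trivial.} Put $f(h):=\psi(h(\ga_n))$ for $h\in U_n$. Then $f$
is continuous because the $U_n$ are open and disjoint, and it is a frame by
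\eqref{eq:loops}. Apply Proposition \ref{prop:frame}.

\item \emph{$U$ has measure $1$.} A connection outside $U$ either lies in one of
the null sets $\{\rho_n=\delta\}$ or has $\rho_n>\delta$ for all $n$. The set
$\{\rho<\delta\}\subseteq\LG^k$ is open and contains $a$, so it has Haar measure
$p>0$. By \eqref{eq:iid},
\[
 \mu_0\{\rho_1>\delta,\ldots,\rho_n>\delta\}\le(1-p)^n\longrightarrow0 .
 \qedhere
\]
\end{enumerate}
\end{proof}

\begin{Corollary}\label{cor:almost}
$\Abgen$ is open and has induced Haar measure $1$. It is a $\mu_0$-almost
globally trivial principal fibre bundle with structure group $\ZGb$.
\end{Corollary}

\begin{proof}
By Proposition \ref{prop:frame}, each set $U$ from Proposition \ref{prop:first}
consists of generic connections with stabilizer $Z$. At least one such $U$
exists, by Lemma \ref{lem:finite} with $S=\LG$. If $h$ is generic, the same
lemma with $S=\Hol_h$ gives loops $\ga$ with $Z(h(\ga))=Z$, and the set $U$
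belonging to $\ga$ and $a:=h(\ga)$ contains $h$. So $\Abgen$ is the union of
these sets.
\end{proof}

\section{Non-Triviality of $\Abgen$ for Non-Abelian $\LG$}\label{sec:non}

\subsection{A Linear Family of Connections}

Let $d:=\dim\LG$. For $j=1,\ldots,2d$ choose a real $1$-form $\omega_j$, smooth
and compactly supported in our chart, such that $\int_{\beta_j}\omega_j=1$ and
$\omega_j$ vanishes on $T_i$ for all $i\ne j$. A bump form at the midpoint of
the side of $T_j$ opposite $m$ will do. For $Y\in\Lieg^{2d}$ let $h_Y\in\Ab$ be
the ordinary parallel transport of the gauge field $\sum_jY_j\,\omega_j$. That
is, $h_Y(\gamma):=u(1)$, where
\[
 \dot u=u\sum_j\omega_j(\dot\gamma)\,Y_j,\qquad u(0)=e .
\]

\begin{Lemma}\label{lem:family}
The map $Y\mapsto h_Y$ is continuous, and $h_{c^{-1}Yc}=h_Y\circ c$ for
$c\in\LG$. If the components of $Y$ span $\Lieg$, then $h_Y\in\Abirr$.
\end{Lemma}

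\begin{proof}
For fixed $\gamma$, the solution $u$ of this linear equation depends
continuously on $Y$, and $c^{-1}uc$ is the solution for $c^{-1}Yc$.

For $0\le s\le1$ the rescaled loop $s\beta_j$ stays in $T_j$, so its holonomy is
$\exp\bigl(Y_j\int_{s\beta_j}\omega_j\bigr)$. The integral depends continuously
on $s$ and runs from $0$ to $1$. Hence the group $\Hol_{h_Y}$ contains
$\exp([0,1]Y_j)$, and therefore $\exp(\R Y_j)$, for each $j$. If the $Y_j$ span
$\Lieg$, products of these one-parameter groups fill a neighbourhood of $e$.
As $\LG$ is connected, $\Hol_{h_Y}=\LG$.
\end{proof}

\subsection{The Homotopy}

\begin{Proposition}\label{prop:non}
If $\Abirr$ carries a frame, then $\LG$ is abelian.
\end{Proposition}

\begin{proof}
Let $f$ be the frame and $X=(X_1,\ldots,X_d)$ a basis of $\Lieg$. For
$[c]\in\ZG$ and $t\in[0,1]$ put
\[
 Y([c],t):=\bigl((1-t)\,c^{-1}Xc,\ t\,X\bigr)\in\Lieg^{2d}.
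\]
At least one half of this tuple is a basis. By Lemma \ref{lem:family},
$\Phi_t([c]):=f(h_{Y([c],t)})$ is therefore a homotopy of maps $\ZG\to\ZG$.
The map
\[
 \Phi_0([c])=f(h_{(X,0)}\circ c)=f(h_{(X,0)})\,[c]
\]
is a left translation, hence a homeomorphism, whereas $\Phi_1$ is constant. So
the closed connected manifold $\ZG$ is contractible. By (C) it is a point.
\end{proof}

\begin{Corollary}\label{cor:non}
Let $\LG$ be non-abelian. Then neither $\Abirr$ nor $\Abgen$ is trivial, and
$\pi$ has no continuous section over $\pi(\Abirr)$ or $\pi(\Abgen)$.
\end{Corollary}

\begin{proof}
Frames and sections restrict, so it is enough to treat $\Abirr$. It is not
trivial by Propositions \ref{prop:frame} and \ref{prop:non}. Suppose that $s$ is
a continuous section. All stabilizers equal $Z$ by Corollary \ref{cor:almost},
so $h=s(\pi(h))\circ F(h)$ defines an equivariant map $F:\Abirr\to\ZGb$. Its
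graph is closed and its target is compact, so it is continuous. Evaluating it at
$m$ gives a frame, a contradiction.
\end{proof}

\section{Discussion}\label{sec:disc}

Corollaries \ref{cor:abelian}, \ref{cor:almost} and \ref{cor:non} together
prove the following.

\begin{Theorem}\label{thm:main}
Let $M$ be a connected manifold of dimension at least $2$ and $\LG$ a compact
connected Lie group.
\begin{enumerate}
\item $\mu_0(\Abgen)=1$.
\item $\Abgen$ is a principal fibre bundle with structure group $\ZGb$, and it
is $\mu_0$-almost globally trivial.
\item If $\LG$ is abelian, then $\Abgen=\Ab$ is globally trivial.
\item If $\LG$ is non-abelian, then $\Abgen$ is not globally trivial and admits
no continuous gauge fixing.
\end{enumerate}
\end{Theorem}

This contains Theorems 7.2 and 10.1 of \cite{F1}. Item 4 has no hypothesis on
the fundamental group or the center, and is Conjecture 9.7 there. The statement
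about $\Abirr$ in Corollary \ref{cor:non} answers the triviality question in
\cite[Appendix C]{F1}. We are not aware of an earlier proof of either.

Both main arguments can be used a little further. First, \cite{F1} asks whether
for every non-abelian $\LG$ the generic tuples in some power of $\LG$ form a
nontrivial bundle. They do. Let $a\in\LG^k$ with $Z(a)=Z$, and let $a(t)$ be a
path in $\LG^k$ from $(e,\ldots,e)$ to $a$. The homotopy $(a\circ c,\,a(t))$,
followed by $(a(1-t)\circ c,\,a)$, contracts an orbit through generic tuples in
$\LG^{2k}$. As in Proposition \ref{prop:non}, an equivariant continuous map from
these tuples to $\ZG$ would make $\ZG$ contractible.

Second, almost global triviality is not special to $\mu_0$. For the
two-dimensional Yang--Mills measure it was shown in \cite[Theorem 6.6]{F4}. In
general we have

\begin{Proposition}
$\Abgen$ is $\mu$-almost globally trivial for every regular Borel probability
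measure $\mu$ on $\Ab$ with $\mu(\Abgen)=1$.
\end{Proposition}

\begin{proof}
For each generic $h$ choose $\ga$ with $Z(h(\ga))=Z$, apply Lemma
\ref{lem:tube} to $a=h(\ga)$, and put $\sigma_h(h'):=\rho(h'(\ga))/\eps$. This
function is continuous and invariant, it vanishes at $h$, and $\{\sigma_h<1\}$
carries a frame. The open sets $\{\sigma_h<\frac12\}$ cover $\Abgen$. By
regularity, $\Abgen$ is a countable union of compact sets up to a null set. So
there is a sequence $h_0,h_1,\ldots$, with $h_0$ prescribed, for which the sets
$\{\sigma_{h_n}<\frac12\}$ cover almost everything. Repeat steps 1 and 2 of the
proof of Proposition \ref{prop:first} with $\mu$, with $\rho_n:=\sigma_{h_n}$
and these frames, and with $\delta\in(\frac12,1)$. The resulting set is open and
trivial, contains $h_0$, and has measure $1$.
\end{proof}

\appendix

\section{The Other Strata}\label{app:strata}

The stratum of $h_0\in\Ab$ is the set of all $h$ for which $Z(\Hol_h)$ is
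conjugate to $L:=Z(\Hol_{h_0})$. For completeness we recover Propositions 2.1
and 4.2 of \cite{F1}. Let $N(L)$ be the normalizer of $L$ in $\Gb$.

\begin{Proposition}
All stabilizers in the stratum of $h_0$ are conjugate to $L\subseteq\Gb$. The
stratum is a locally trivial fibre bundle with fibre $L\backslash\Gb$ and
structure group $L\backslash N(L)$. Its points all have the same stabilizer iff
$h_0$ is generic.
\end{Proposition}

\begin{proof}
\begin{enumerate}
\item Suppose $\tau(h)=e$. Then the stabilizer of $h$ consists of constants, by
\eqref{eq:tau}. The set of values of $h$ is $\Hol_h$, so the stabilizer is
$Z(\Hol_h)$. Gauging by $\tau(h)^{-1}$ and then by a constant, we find in each
orbit of the stratum a point $h_1$ with $\tau(h_1)=e$ and stabilizer
$Z(\Hol_{h_1})=L$.

\item Choose $\ga$ with $Z(h_1(\ga))=L$ and apply Lemma \ref{lem:tube} to
$a=h_1(\ga)$. Let $U$ be the set of all $h$ in the stratum with
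$\rho(h(\ga))<\eps$. Then $F(h):=\psi(h(\ga))\,\tau(h)$ is a continuous
equivariant map $U\to L\backslash\Gb$. If $F(h)$ is the coset $L$, the
stabilizer of $h$ is contained in $L$. It has the same dimension and number of
components as $L$, so it equals $L$. Thus $F$ is bijective on each orbit, and
$(\pi,F):U\to\pi(U)\times L\backslash\Gb$ is a continuous bijection. Its inverse,
as a map into the compact space $\Ab$, has closed graph because
$U=\pi^{-1}(\pi(U))$. So it is continuous.

\item On each fibre, a change of charts is an equivariant bijection of
$L\backslash\Gb$. It is therefore the left translation by the image of the coset
$L$. This image lies in $L\backslash N(L)$ and depends continuously on the base
point.

\item If all stabilizers agree, then $L$ is normal in $\Gb$. For $c\in L$ and
any $g\in\Gb$ with $g_m=e$, the map $g^{-1}cg$ is then constant with value $c$.
Hence $c\in Z$, and $h_0$ is generic. The converse is part of Corollary
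\ref{cor:almost}. \qedhere
\end{enumerate}
\end{proof}

\end{document}
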